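\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cusp}{S}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

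\title{\textsc{The Ramanujan bound for Drinfeld modular forms \\ via a supremum norm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of de Vries's Ramanujan bound for traces of Hecke operators on Drinfeld cusp forms, over an arbitrary global function field. We equip cusp forms with a supremum norm and estimate the Hecke operators by the ultrametric inequality, using neither cohomology nor a trace formula. The argument also bounds every Hecke eigenvalue, at every level and whatever its multiplicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Drinfeld modular forms are the counterparts of elliptic modular forms over a global function field. They take values in a non-archimedean field~$\bC_\infty$, and they are acted on by Hecke operators~$\T_\fp$ indexed by the primes of a Dedekind ring~$A$, such as $A=\bF_q[T]$. This paper is about the size of these operators.

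For elliptic cusp forms of weight~$k$ and level~1, there is an easy estimate whose idea goes back to Hecke (cf.\ \cite[Ch.~VII]{serre}). The function $|f(z)|\operatorname{Im}(z)^{k/2}$ is bounded, so its supremum defines a norm. The $p$-th Hecke operator is a sum of $p+1$ terms, each of which multiplies this supremum by~$p^{k/2-1}$. Its eigenvalues therefore have absolute value at most $(p+1)p^{k/2-1}$. Improving this to the Ramanujan bound $2p^{(k-1)/2}$ took Deligne's proof of the Weil conjectures \cite{deligne}.

For Drinfeld cusp forms, the Ramanujan bound is the following theorem of de Vries \cite[Thm~1.1]{dv_ram}.

\begin{theorem}[Corollary~\ref{cor:traces}]\label{thm:intro1}
Fix integers $k\geq 2$ and~$l$, and a maximal ideal $\fp\trianglelefteq A$ of index~$\cP$. On the space $\Cusp_{k,l}$ of Drinfeld cusp forms of weight~$k$, type~$l$ and level~1,
\[
|\Tr(\T_\fp^n \mid \Cusp_{k,l})|_\infty \leq \cP^{n\left(\frac{k}{2}+l-k\right)} \qquad\text{for all } n\geq 1.
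\]
\end{theorem}

De Vries extends the theory of B\"ockle--Pink crystals to Deligne--Mumford stacks and proves a Lefschetz trace formula for them. With B\"ockle's Eichler--Shimura theory \cite{bockle}, this expresses the trace as a sum over Drinfeld modules over a finite field, and the terms are bounded by the Riemann hypothesis for Drinfeld modules. The later improvements for $\GL_2(\bF_q[T])$ in \cite{dv_traces,dv_strong} start from the same trace formula, and we know of no earlier proof that avoids it.

Our observation is that over~$\bC_\infty$, the easy estimate already suffices. The absolute value of a sum is at most that of its largest term, so the factor $p+1$ above has no counterpart, and what remains is exactly the Ramanujan bound. We obtain the following stronger statement.

\begin{theorem}[Theorem~\ref{thm:operator}]\label{thm:intro2}
For any level~$\cK$, there is a norm on $\Cusp_{k,l}(\cK)$ such that $\|\T_\fp f\|\leq \cP^{l-k/2}\|f\|$ for all~$f$ and all~$\fp$. In particular, every eigenvalue $\alpha$ of~$\T_\fp$ satisfies $|\alpha|_\infty\leq \cP^{l-k/2}$.
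\end{theorem}

In characteristic~$p$, traces do not detect eigenvalues whose multiplicity is divisible by~$p$, and such eigenvalues do occur \cite[\S2]{dv_strong}. For this reason, the eigenvalue bound in \cite[\S4.4]{dv_ram} carries a hypothesis on multiplicities. Theorem~\ref{thm:intro2} removes it. We do not reprove the trace formulas of \cite{dv_ram}, which we have no need for, nor the sharper bound of \cite{dv_strong}.

The only point that takes any work is the finiteness of the supremum, and its ingredients are classical. The imaginary part on the Drinfeld upper half-plane and the decay of the parameter at infinity can be found in Gekeler's work \cite{gekeler_curves,gekeler_coeffs}. The reduction theory is an easy case of Harder's \cite{harder}. We include proofs of all three. The weighted absolute value that we use is the analogue of the invariant integral structures of Teitelbaum \cite{teit_modular} and Grosse-Kl\"onne \cite{gk} on the $p$-adic upper half-plane, and its boundedness is close in spirit to Teitelbaum's theorem that invariant harmonic cocycles have finite support modulo the group \cite{teit_poisson}.

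\subsection*{Outline of the paper}
Section~\ref{sec:forms} contains the definitions. In Section~\ref{sec:norm}, we construct the norm, and in Section~\ref{sec:ramanujan}, we use it to prove both theorems.

\subsection*{Notation and conventions}
Let $K$ be a global function field with constant field~$\bF_q$, let $\infty$ be a place of~$K$ with residue field of size~$q_\infty$, and let $A\subset K$ be the ring of functions regular away from~$\infty$. We write $K_\infty$ for the completion at~$\infty$ and $\bC_\infty$ for its completed algebraic closure. The absolute value $|\cdot|=|\cdot|_\infty$ on~$\bC_\infty$ extends $x\mapsto q_\infty^{-v_\infty(x)}$.

Let $\hat A$ be the profinite completion of~$A$ and $\bA=K\otimes_A\hat A$ the ring of \emph{finite} adeles. The idele norm $|\cdot|_\bA$ on~$\bA^\times$ is trivial on~$\hat A^\times$ and sends a uniformiser at~$\fp$ to~$\cP^{-1}$, where $\cP=\#(A/\fp)$. We put $G=\GL_2$, write $B\subset G$ for the upper triangular subgroup, and set $u(x)=\smat{1}{x}{0}{1}$.

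We use four textbook facts about global fields: $|x|\,|x|_\bA=1$ for $x\in K^\times$ (so $|a|\geq1$ for non-zero $a\in A$); $A$ is discrete and cocompact in~$K_\infty$; $K$ is dense in~$\bA$; and the class group $\bA^\times/K^\times\hat A^\times$ is finite.

\section{Drinfeld modular forms and Hecke operators}\label{sec:forms}

In this section, we set up the objects appearing in Theorem~\ref{thm:intro1}. Since $A$ need not be a principal ideal domain, the Hecke operators are defined adelically, as in \cite[\S\S5--6]{bockle} and \cite[\S4.1]{dv_ram}.

\subsection{The Drinfeld upper half-plane}

The group $G(K_\infty)$ acts on $\Omega=\bC_\infty\setminus K_\infty$ by fractional linear transformations. The \emph{imaginary part} of $z\in\Omega$ is
\[
|z|_i:=\min_{x\in K_\infty}|z-x|.
\]
The minimum exists because $K_\infty$ is locally compact, and $0<|z|_i\leq|z|$. The rigid-analytic structure on~$\Omega$ is given by the affinoids
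\[
\Omega(\varepsilon,R)=\{z\in\Omega : |z|_i\geq\varepsilon,\ |z|\leq R\},\qquad \varepsilon,R\in q^{\mathbb Z},\quad \varepsilon\leq R.
\]
In particular, a holomorphic function on~$\Omega$ is bounded on each of these sets.

\begin{lemma}\label{lem:im}
For $\gamma=\smat{a}{b}{c}{d}\in G(K_\infty)$ and $z\in\Omega$, we have $|\gamma z|_i=|\det\gamma|\,|cz+d|^{-2}\,|z|_i$.
\end{lemma}

\begin{proof}
The formula is compatible with products of matrices and is clear for upper triangular ones, so it is enough to treat $z\mapsto 1/z$. Let $x\in K_\infty$. If $|x|\neq|z|^{-1}$, then $|z^{-1}-x|\geq|z|^{-1}\geq|z|^{-2}|z|_i$. If $|x|=|z|^{-1}$, then $|z^{-1}-x|=|z|^{-2}|x^{-1}-z|\geq|z|^{-2}|z|_i$. Hence $|z^{-1}|_i\geq|z|^{-2}|z|_i$. Replacing $z$ by~$z^{-1}$ gives the reverse inequality.
\end{proof}

\subsection{Cusp forms}

Fix integers $k\geq2$ and~$l$, and an open subgroup $\cK\subseteq G(\hat A)$. For $g\in G(\bA)$, put
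\[
\Gamma_g=G(K)\cap g\cK g^{-1},\qquad \Lambda_g=\{b\in K : u(b)\in\Gamma_g\}.
\]
The group $\Lambda_g$ is commensurable with~$A$, hence discrete and cocompact in~$K_\infty$. The \emph{parameter at infinity} for~$\Gamma_g$ is
\[
t_g(z)=z^{-1}\prod_{0\neq\lambda\in\Lambda_g}\left(1-\frac z\lambda\right)^{-1}.
\]

\begin{definition}\label{def:cusp}
A \emph{cusp form of weight~$k$, type~$l$ and level~$\cK$} is a function $f\colon\Omega\times G(\bA)/\cK\to\bC_\infty$ such that:
\begin{enumerate}
\item for all $\gamma=\smat{a}{b}{c}{d}\in G(K)$,
\begin{equation}\label{eq:modular}
f(\gamma z,\gamma g)=\det(\gamma)^{-l}(cz+d)^kf(z,g);
\end{equation}
\item for each~$g$, the function $f(-,g)$ is holomorphic on~$\Omega$, and for large~$|z|_i$ it is given by a convergent power series in~$t_g(z)$ without constant term.
\end{enumerate}
These functions form a finite-dimensional $\bC_\infty$-vector space $\Cusp_{k,l}(\cK)$. \emph{Level~1} means $\cK=G(\hat A)$, in which case we drop $\cK$ from the notation.
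\end{definition}

\begin{remark}
By~\eqref{eq:modular}, the behaviour of $f(-,g)$ at the cusp $\gamma\infty$ is that of $f(-,\gamma^{-1}g)$ at infinity. Thus each $f(-,g)$ is a cusp form for~$\Gamma_g$ in the usual sense. This identifies $\Cusp_{k,l}(\cK)$ with $\bigoplus_g\Cusp_{k,l}(\Gamma_g)$, where $g$ runs over representatives of $G(K)\backslash G(\bA)/\cK$.
\end{remark}

\subsection{Hecke operators}

\begin{definition}\label{def:hecke}
Let $\varpi\in\bA^\times$ be a uniformiser at~$\fp$ and~$1$ at all other places. Write $\cK\diag(1,\varpi)\cK$ as a finite disjoint union of cosets~$\cK\eta_j$. The \emph{Hecke operator at~$\fp$} is the endomorphism of $\Cusp_{k,l}(\cK)$ given by
\[
(\T_\fp f)(z,g)=\sum_j f(z,g\eta_j^{-1}).
\]
\end{definition}

All we will use about the $\eta_j$ is that $|\det\eta_j|_\bA=\cP^{-1}$.

\begin{example}\label{ex:poly}
Take $A=\bF_q[T]$, level~1, and $\fp=(P)$ with $P$ monic. Then $f$ is determined by $f(z):=f(z,1)$. For the $\eta_j$ we may choose the rational matrices $\smat{P}{0}{0}{1}$ and $\smat{1}{b}{0}{P}$ with $\deg b<\deg P$, and \eqref{eq:modular} gives
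\[
(\T_\fp f)(z)=P^{l-k}\Bigg(P^kf(Pz)+\sum_{\deg b<\deg P}f\Big(\frac{z+b}{P}\Big)\Bigg).
\]
The expression in brackets is the Hecke operator $\T_\fp^{\bF_q[T]}$ of \cite[\S7]{gekeler_coeffs} applied to~$f$. Thus $\T_\fp=P^{l-k}\T_\fp^{\bF_q[T]}$, in agreement with \cite[\S4.1]{dv_ram}.
\end{example}

\section{The supremum norm}\label{sec:norm}

In this section, we attach to a cusp form a $G(K)$-invariant real function and show that it is bounded. As for $\operatorname{SL}_2(\mathbb Z)$, we first move each point into one of finitely many regions $|z|_i\geq\varepsilon$, and then use the vanishing at infinity.

\subsection{Reduction theory}

The next two lemmas are the finiteness of the set of cusps and Dirichlet's approximation theorem.

\begin{lemma}\label{lem:cusps}
There is a finite set $F\subset G(\bA)$ such that $G(\bA)=B(K)F\cK$.
\end{lemma}

\begin{proof}
Since $\cK$ has finite index in~$G(\hat A)$, we may assume that $\cK=G(\hat A)$. By column operations at each place, every double coset in $B(K)\backslash G(\bA)/\cK$ contains an element $u(x)h$ with $x\in\bA$ and $h$ diagonal. Multiplying by diagonal matrices in $B(K)$ and~$\cK$, we can arrange that the diagonal entries of~$h$ lie in a fixed finite set of representatives for the class group. Choose $b\in K$ so close to~$x$ that $h^{-1}u(x-b)h\in\cK$. Then $u(x)h\in u(b)h\cK$, so $h$ represents the same double coset.
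\end{proof}

\begin{lemma}\label{lem:dirichlet}
There is a constant $M>0$ such that for each $z\in\Omega$, some non-zero $(c,d)\in A^2$ satisfies $|cz+d|^2\leq M|z|_i$.
\end{lemma}

\begin{proof}
Give $K_\infty$ the Haar measure for which the closed unit ball has volume~1, so that a closed ball of any radius $r>0$ has volume at least~$r/q_\infty$. Fix $M>q_\infty^2\operatorname{vol}(K_\infty^2/A^2)$. Put $y=|z|_i$ and $r=\sqrt{My}$, and choose $x\in K_\infty$ with $|z-x|=y$. The additive group
\[
\{(c,d)\in K_\infty^2 : |c|\leq r/y,\ |cx+d|\leq r\}
\]
has volume at least $r^2/(q_\infty^2y)=M/q_\infty^2$, so it does not inject into $K_\infty^2/A^2$. It therefore contains a non-zero $(c,d)\in A^2$, and $|cz+d|=|c(z-x)+(cx+d)|\leq r$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $F$ be as in Lemma~\ref{lem:cusps}. There is an $\varepsilon>0$ such that every $G(K)$-orbit in $\Omega\times G(\bA)/\cK$ contains a point $(z,g\cK)$ with $|z|_i\geq\varepsilon$ and $g\in F$.
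\end{proposition}

\begin{proof}
The set $F\cK F^{-1}$ is compact and stable under inversion. Hence there is a non-zero $N\in A$ such that $N\delta$ and $N\delta^{-1}$ have entries in~$A$ for all $\delta\in G(K)\cap F\cK F^{-1}$.

Any orbit contains a point $(z,g\cK)$ with $g\in F$. Take $(c,d)$ as in Lemma~\ref{lem:dirichlet}, a matrix $\gamma\in G(K)$ with bottom row $(c,d)$, and $\beta\in B(K)$ with $\beta\gamma g\in F\cK$. Then $\delta:=\beta\gamma$ lies in $F\cK F^{-1}$, and its bottom row is $\mu^{-1}(c,d)$ for some $\mu\in K^\times$. Since $(0,\mu)=(c,d)\delta^{-1}$, we have $N\mu\in A$; also $N^2\det\delta\in A$. Both elements are non-zero, so they have absolute value at least~1. Lemma~\ref{lem:im} now gives
\[
|\delta z|_i=|\det\delta|\,|\mu|^2\,\frac{|z|_i}{|cz+d|^2}\geq\frac{1}{|N|^4M}=:\varepsilon.
\]
Thus $(\delta z,\delta g\cK)$ is a point of the required form.
\end{proof}

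\subsection{Boundedness of cusp forms}

\begin{lemma}\label{lem:decay}
Let $f\in\Cusp_{k,l}(\cK)$, $g\in G(\bA)$ and $\varepsilon>0$. Then $|f(z,g)|\,|z|_i^{k/2}$ is bounded on the region $|z|_i\geq\varepsilon$.
\end{lemma}

\begin{proof}
Shrinking~$\varepsilon$, we may assume that $\varepsilon\in q^{\mathbb Z}$. Choose $R\geq\varepsilon$ such that every element of~$K_\infty$ is within distance~$R$ of~$\Lambda_g$, and write $y=|z|_i$. Both $y$ and $f(z,g)$ are invariant under translation by~$\Lambda_g$, so we need only consider points with $|z|\leq\max(y,R)$.

Suppose that $y\geq R$, so that $|z|=y$. For non-zero $\lambda\in\Lambda_g$ we have $|z-\lambda|\geq y=|z|$, and therefore also $|z-\lambda|\geq|\lambda|$. In other words, $|1-z/\lambda|\geq\max(1,y/|\lambda|)$. Fixing distinct non-zero $\lambda_1,\ldots,\lambda_k\in\Lambda_g$, we obtain
\[
|t_g(z)|\leq|\lambda_1\cdots\lambda_k|\,y^{-k-1}.
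\]
Since the expansion of $f(-,g)$ has no constant term, it follows that $|f(z,g)|=O(y^{-k-1})$ as $y\to\infty$. This gives the claim for $y\geq R'$, where $R'\geq R$ is a sufficiently large power of~$q$. The remaining points lie in $\Omega(\varepsilon,R')$, on which both $f(-,g)$ and~$y$ are bounded.
\end{proof}

\begin{definition}
For $f\in\Cusp_{k,l}(\cK)$, define a real function on $\Omega\times G(\bA)/\cK$ by
\[
\Phi_f(z,g)=|f(z,g)|\cdot|z|_i^{k/2}\cdot|\det g|_\bA^{k/2-l}.
\]
The \emph{supremum norm} of~$f$ is $\|f\|:=\sup\Phi_f$.
\end{definition}

\begin{proposition}\label{prop:norm}
The supremum $\|f\|$ is finite, and $\|\cdot\|$ is a norm on $\Cusp_{k,l}(\cK)$.
\end{proposition}

\begin{proof}
Replace $(z,g)$ by $(\gamma z,\gamma g)$ with $\gamma\in G(K)$. By~\eqref{eq:modular}, Lemma~\ref{lem:im} and the product formula, the three factors of~$\Phi_f$ get multiplied by
\[
|\det\gamma|^{-l}|cz+d|^k,\qquad|\det\gamma|^{k/2}|cz+d|^{-k},\qquad|\det\gamma|^{l-k/2},
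\]
respectively. The product of these is~1, so $\Phi_f$ is $G(K)$-invariant. By Proposition~\ref{prop:reduction}, the supremum may be taken over $|z|_i\geq\varepsilon$ and $g$ in the finite set~$F$. It is then finite by Lemma~\ref{lem:decay}. The norm axioms are immediate.
\end{proof}

\section{Ramanujan bounds}\label{sec:ramanujan}

We can now prove the results stated in the introduction.

\begin{theorem}\label{thm:operator}
For every maximal ideal $\fp\trianglelefteq A$ and every $f\in\Cusp_{k,l}(\cK)$, we have
\[
\|\T_\fp f\|\leq\cP^{l-k/2}\|f\|.
\]
In particular, every eigenvalue $\alpha$ of $\T_\fp$ on $\Cusp_{k,l}(\cK)$ satisfies $|\alpha|\leq\cP^{l-k/2}$.
\end{theorem}

\begin{proof}
We have $|\det g|_\bA=\cP^{-1}|\det(g\eta_j^{-1})|_\bA$ for all~$j$. By the ultrametric inequality,
\[
\Phi_{\T_\fp f}(z,g)\leq\max_j|f(z,g\eta_j^{-1})|\,|z|_i^{k/2}\,|\det g|_\bA^{k/2-l}
=\cP^{l-k/2}\max_j\Phi_f(z,g\eta_j^{-1})\leq\cP^{l-k/2}\|f\|.
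\]
If $\T_\fp f=\alpha f$ with $f\neq0$, then $|\alpha|\,\|f\|\leq\cP^{l-k/2}\|f\|$, and $0<\|f\|<\infty$ by Proposition~\ref{prop:norm}.
\end{proof}

\begin{corollary}[Ramanujan bound]\label{cor:traces}
For every maximal ideal $\fp\trianglelefteq A$, every level~$\cK$ and every $n\geq1$,
\[
|\Tr(\T_\fp^n\mid\Cusp_{k,l}(\cK))|\leq\cP^{n(l-k/2)}=\cP^{n\left(\frac k2+l-k\right)}.
\]
The same bound holds for the trace on any $\T_\fp^n$-stable subspace.
\end{corollary}

\begin{proof}
Since $\bC_\infty$ is algebraically closed, the trace is a sum of $n$-th powers of eigenvalues of~$\T_\fp$. Apply Theorem~\ref{thm:operator} and the ultrametric inequality.
\end{proof}

Taking $\cK=G(\hat A)$ gives Theorem~\ref{thm:intro1}. We end by translating the result into the traditional normalisation for the polynomial ring.

\begin{corollary}[The case {$A=\bF_q[T]$}]
Let $\fp=(P)$ with $P\in\bF_q[T]$ monic and irreducible. Every eigenvalue of $\T_\fp^{\bF_q[T]}$ on~$\Cusp_{k,l}$ has absolute value at most~$|P|^{k/2}$, and the trace of its $n$-th power has absolute value at most~$|P|^{nk/2}$.
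\end{corollary}

\begin{proof}
We have $|P|=\cP$, and $\T_\fp^{\bF_q[T]}=P^{k-l}\T_\fp$ by Example~\ref{ex:poly}.
\end{proof}

\begin{thebibliography}{Vri24b}

\bibitem[B\"oc02]{bockle}
G.~B\"ockle, \emph{An Eichler--Shimura isomorphism over function fields between Drinfeld modular forms and cohomology classes of crystals}, preprint, 2002.

\bibitem[Del74]{deligne}
P.~Deligne, \emph{La conjecture de Weil: I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[Gek86]{gekeler_curves}
E.-U.~Gekeler, \emph{Drinfeld Modular Curves}, Lecture Notes in Mathematics 1231, Springer, 1986.

\bibitem[Gek88]{gekeler_coeffs}
E.-U.~Gekeler, \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

\bibitem[GK04]{gk}
E.~Grosse-Kl\"onne, \emph{Integral structures in automorphic line bundles on the $p$-adic upper half plane}, Math. Ann. \textbf{329} (2004), 463--493. arXiv:1408.3342.

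\bibitem[Har69]{harder}
G.~Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. \textbf{7} (1969), 33--54.

\bibitem[Ser73]{serre}
J.-P.~Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem[Tei91]{teit_poisson}
J.~Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. \textbf{4} (1991), 491--511.

\bibitem[Tei93]{teit_modular}
J.~Teitelbaum, \emph{Modular representations of $\mathrm{PGL}_2$ and automorphic forms for Shimura curves}, Invent. Math. \textbf{113} (1993), 561--580.

\bibitem[Vri24a]{dv_ram}
S.~de Vries, \emph{A Ramanujan bound for Drinfeld modular forms}, 2024. arXiv:2407.04554.

\bibitem[Vri24b]{dv_traces}
S.~de Vries, \emph{Traces of Hecke operators on Drinfeld modular forms for $\GL_2(\bF_q[T])$}, with an appendix joint with J.~Bergstr\"om, 2024. arXiv:2407.04555.

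\bibitem[Vri26]{dv_strong}
S.~de Vries, \emph{The strong Ramanujan bound for Drinfeld modular forms}, 2026. arXiv:2610.14458.

\end{thebibliography}
\end{document}
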